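# Large gap asymptotics on balls in the free Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of free fermions in $\mathbb R^d$ is a determinantal point process, equal to the sine process when $d=1$. For every $d\ge2$, we prove that the probability that a ball of radius $R$ is empty has a complete large $R$ expansion, which begins with

$$\exp\Big(C_1R^{d+1}+C_2R^{d-1}\log R+C_3R^{d-1}+C_4R^{d-\frac53}+C_5R^{d-\frac73}+\cdots\Big).$$

To our knowledge, only $C_1$ had been determined before. The constants $C_4$ and $C_5$ are integrals involving the Tracy–Widom distribution. We also find the analogue of the Widom–Dyson constant for $d=3$ and for all even $d$. In the even case it is given by a spectral determinant on the sphere $S^{d+1}$, and in the plane it equals $\zeta(3)/(4\pi^2)$.

## 1. Introduction and statement of results

Take the determinantal point process on $\mathbb R^d$ with correlation kernel

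$$K(\mathbf x,\mathbf y)=\int_{|\xi|\le1}e^{i\xi\cdot(\mathbf x-\mathbf y)}\frac{d\xi}{(2\pi)^d}=\frac{J_{d/2}(|\mathbf x-\mathbf y|)}{(2\pi|\mathbf x-\mathbf y|)^{d/2}}.\tag{1.1}$$

Its points are the positions of noninteracting spinless fermions at zero temperature, with Fermi momentum $1$. The subject of this paper is

$$\mathcal P_R:=\mathbb P\big(\text{no point lies in }\{|\mathbf x|<R\}\big)=\det(I-K)_{L^2(|\mathbf x|<R)}.$$

For every $d\geq 2$, we expand $\log\mathcal P_R$ to all orders as $R\to+\infty$.

For $d=1$, (1.1) is the sine kernel, and Dyson [9] predicted that

$$\mathcal P_R=\exp\Big(-\frac{R^2}2-\frac14\log R+\frac{\log2}{12}+3\zeta'(-1)+o(1)\Big).\tag{1.2}$$

The first term was proved by Widom [21], the second by Deift, Its and Zhou [6], and the constant by Krasovsky [16] and Ehrhardt [10].

For $d\ge2$, Torquato, Scardicchio and Zachary [19, 17] conjectured from dimensional arguments and numerics that $-\log\mathcal P_R$ grows like $R^{d+1}$. Gouraud, Le Doussal and Schehr [14] wrote $\mathcal P_R$ as a product of Bessel kernel determinants. By inserting the large deviation form of each factor and replacing the resulting sum by an integral, they obtained

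$$\log\mathcal P_R\approx-\frac{2}{(d+1)^2\,d!}\,R^{d+1}.\tag{1.3}$$

The case of positive temperature has since been studied in [8]. We know of no earlier work that establishes a correction to (1.3), or an analogue of (1.2) in any dimension $d\ge2$.

Our results involve the Tracy–Widom distribution

$$F(t)=\exp\Big(-\int_t^\infty(s-t)Q(s)^2ds\Big),$$

where $Q$ is the Hastings–McLeod function of Lemma 2.4. Let $f_0=\log F$ and

$$\begin{aligned}f_1&=-\frac1F\Big\{\frac{t^2}{60}F'+\frac1{10}F''\Big\},\\ f_2&=\frac1F\Big\{\Big(\frac1{350}+\frac{2t^3}{1575}\Big)F'+\Big(\frac{11t}{1050}+\frac{t^4}{7200}\Big)F''+\frac{t^2}{600}F'''+\frac1{200}F''''\Big\}-\frac{f_1^2}2.\end{aligned}\tag{1.4}$$

Suppose that $\int_{-T}^\infty g$ is, up to $o(1)$ as $T\to+\infty$, a finite linear combination of functions $T^p(\log T)^i$. The *finite part* $\operatorname{fp}\int_{\mathbb R}g$ is then the coefficient with $p=i=0$. We set

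$$I_0=\operatorname{fp}\!\int_{\mathbb R}f_0\,dt,\quad I_1=\operatorname{fp}\!\int_{\mathbb R}tf_0\,dt,\quad I_2=\operatorname{fp}\!\int_{\mathbb R}(f_0')^2dt,\quad I_3=\operatorname{fp}\!\int_{\mathbb R}(4f_2+2tf_1)\,dt.$$

These numbers exist by Lemma 3.5. For example,

$$I_0=\int_0^\infty\log F(t)\,dt+\int_{-\infty}^0\Big[\log F(t)-\frac{t^3}{12}+\frac{\log|t|}8-\frac{\log2}{24}-\zeta'(-1)\Big]dt.$$

**Theorem 1.1.** (arbitrary dimension)

*Let $d\ge2$. As $R\to+\infty$, there is a complete asymptotic expansion*

$$\log\mathcal P_R\sim\sum_{j\ge0}(a_j+b_j\log R)R^{d+1-2j}+\sum_{k\ge0}c_kR^{d-\frac{5+2k}3}+\mathcal G_d.\tag{1.5}$$

*The constant $\mathcal G_d$ is defined in (2.8), and the other coefficients are determined by (3.15). In particular,*

$$\log \mathcal P_R=C_1R^{d+1}+C_2R^{d-1}\log R+C_3R^{d-1}+C_4R^{d-\frac53}+C_5R^{d-\frac73}+\mathcal G_d+\mathcal O(R^{d-3}\log R),$$

*where*

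$$\begin{aligned}&C_1=-\frac2{(d+1)^2\,d!},\qquad C_2=-\frac1{6\,(d-1)!},\\&C_3=\frac2{(d-1)!}\Big(\zeta'(-1)+\frac18\sum_{j=1}^{d-1}\frac1j+\frac{d-2}{24(d-1)}\Big),\\&C_4=\frac{2^{2/3}}{(d-2)!}I_0,\qquad C_5=\frac{2^{4/3}}{(d-2)!}\Big(\frac{15d-29}{30}I_1-\frac{I_2}{10}\Big).\end{aligned}$$

**Remark 1.2.** The value of $C_1$ agrees with (1.3).

The term of order $1$ depends on the parity of $d$. For even $d$ it is given by a zeta-regularized determinant.

**Theorem 1.3.** (even dimensions)

*Let $d$ be even. Then (1.5) has no term of order $\log R$, and its term of order $1$ is*

$$\mathcal G_d=\frac12\log\det\Big(-\Delta_{S^{d+1}}+\frac{d^2}4\Big).$$

*For $d=2$, with $C_4,C_5$ as in Theorem 1.1,*

$$\log\mathcal P_R=-\frac{R^3}9-\frac{R\log R}6+\Big(2\zeta'(-1)+\frac14\Big)R+C_4R^{\frac13}+\frac{\zeta(3)}{4\pi^2}+C_5R^{-\frac13}+\mathcal O(R^{-1}).$$

**Theorem 1.4.** (dimension three)

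*Let $d=3$. With $C_4,C_5$ as in Theorem 1.1,*

$$\begin{aligned}\log\mathcal P_R={}&-\frac{R^4}{48}-\frac{R^2\log R}{12}+\Big(\zeta'(-1)+\frac5{24}\Big)R^2+C_4R^{\frac43}+C_5R^{\frac23}\\&+\frac{29}{960}\log R+C_6+\mathcal O(R^{-\frac23}),\end{aligned}$$

*where*

$$C_6=\frac{7\zeta'(-3)+\zeta'(-1)}{24}+\frac{17\log2}{1440}+\frac{151}{1920}+I_3.$$

**Method of proof.** We use the strategy by which Charlier [5] obtained gap asymptotics on annuli in the random normal matrix model. Rotation invariance turns the logarithm of the gap probability into a sum over angular momenta. One expands the summand uniformly and approximates the sum precisely in each regime. The regimes are separated by a slowly growing parameter $M$, which cancels in the end. Since rotation invariance is essential, our results concern balls only.

In [5] the summand is built from incomplete gamma functions, whose uniform asymptotics were available. Here it is the logarithm of a Bessel kernel determinant, which we need up to an arbitrary power of $R^{-1}$, uniformly in its order $\nu$. Results for fixed $\nu$ [7, 11] or near $\nu=R$ [4, 2, 3] do not cover this range. For integer $\nu$, the intermediate range was analyzed in [1] in order to find the Tracy–Widom constant.

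We derive the required expansions from a Painlevé equation by the maximum principle. The formal series of Lemma 3.3 is familiar from lattice gauge theory [13] and from [20]. The expansion around $Q$ in Lemma 3.4 is of the kind used by Gallo and Pelinovsky [12] for the Gross–Pitaevskii equation.

## 2. Preliminaries

For $\nu\ge0$, let

$$K_\nu(r,s)=\sqrt{rs}\int_0^1J_\nu(kr)J_\nu(ks)\,k\,dk,\qquad L_\nu(R)=\log\det(I-K_\nu)_{L^2(0,R)}.$$

Since the Hankel transform is unitary, $K_\nu$ is an orthogonal projection on $L^2(0,\infty)$. Let $\nu_\ell=\ell+\frac d2-1$. Let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $S^{d-1}$, so that $\sum_\ell m_\ell z^\ell=(1+z)(1-z)^{1-d}$.

**Lemma 2.1.** (See [14].) *We have*

$$\log\mathcal P_R=\sum_{\ell\ge0}m_\ell L_{\nu_\ell}(R).\tag{2.1}$$

*Proof.* Consider functions $|\mathbf x|^{(1-d)/2}g(|\mathbf x|)Y(\mathbf x/|\mathbf x|)$, with $Y$ a spherical harmonic of degree $\ell$. The Fourier transform acts on $g$ as $i^{-\ell}$ times the Hankel transform of order $\nu_\ell$. Hence the trace class operator $K$ on the ball is the orthogonal sum of the operators $K_{\nu_\ell}$ on $(0,R)$, with multiplicities $m_\ell$. ∎

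Define $m(\nu)=2$ if $d=2$, and

$$m(\nu)=\frac{2\nu}{(d-2)!}\prod_{j=1}^{d-3}\Big(\nu+j+1-\frac d2\Big)\qquad\text{if }d\ge3.$$

Then $m_\ell=m(\nu_\ell)$, except that $m_0=1$ for $d=2$. Write $m(\nu)=\sum_i\mu_i\nu^i$. Only exponents $i\equiv d\pmod 2$ occur, and

$$\mu_{d-2}=\frac2{(d-2)!},\qquad\mu_{d-4}=-\frac{(d-2)(d-3)(d-4)}{24}\mu_{d-2}.\tag{2.2}$$

We next state the known facts about $L_\nu$ that we use. Let $D=R\,\partial_R$, taken at fixed $\nu$, and consider

$$D^2\varphi=\mathcal N(\varphi):=\nu^2\frac{\sin\varphi}{\cos^3\varphi}-R^2\sin\varphi\cos\varphi.\tag{2.3}$$

**Lemma 2.2.** (Tracy and Widom [20], with $s=R^2$ and $q=\sin\varphi$.) *Let $\nu,\gamma>0$. For small $R$,*

$$\log\det(I-\gamma K_\nu)_{L^2(0,R)}=-\int_0^Rr\log(R/r)\sin^2\varphi(r)\,dr,\tag{2.4}$$

*where $\varphi$ solves (2.3) and $\varphi(R)\sim\sqrt\gamma\,(R/2)^\nu/\Gamma(\nu+1)$ as $R\to0$. Moreover, $L_0(R)=-R^2/4$ for all $R$.*

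**Lemma 2.3.** *(i) (Deift, Krasovsky and Vasilevska [7].) For fixed $\nu\ge0$, as $R\to+\infty$,*

$$L_\nu(R)=-\frac{R^2}4+\nu R-\frac{\nu^2}2\log R+\lambda(\nu)+o(1),\qquad\lambda(\nu):=\log\frac{G(1+\nu)}{(2\pi)^{\nu/2}},$$

*where $G$ is the Barnes function.*

*(ii) (Bornemann [3].) Let $h=(2/R)^{2/3}$. If $R\to+\infty$, $\nu$ is an integer, and $t=(\nu-R)\sqrt h$ stays bounded, then*

$$L_\nu(R)=f_0(t)+hf_1(t)+h^2f_2(t)+\mathcal O(h^3).$$

Part (ii) is the logarithm of the expansion in [3] of the Poissonized length distribution with intensity $R^2/4$. It is used only to identify $f_1$ and $f_2$.

We also need Barnes' expansion, in which the $B_n$ are the Bernoulli numbers:

$$\lambda(\nu)\sim\hat\lambda(\nu):=\frac{\nu^2}2\log\nu-\frac{3\nu^2}4-\frac{\log\nu}{12}+\zeta'(-1)+\sum_{j\ge1}\frac{B_{2j+2}}{4j(j+1)\nu^{2j}}.\tag{2.5}$$

**Lemma 2.4.** (See [15, 12].) *The equation $Q''=tQ+2Q^3$ has a unique solution on $\mathbb R$ with $Q\to0$ at $+\infty$ and $Q\sim\sqrt{-t/2}$ at $-\infty$. It is positive and decreasing, and $Q\sim\mathrm{Ai}$ at $+\infty$. Furthermore, $W:=t+6Q^2$ satisfies $\inf W>0$.*

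*Proof.* Everything but the last claim is the theorem of Hastings and McLeod [15]. Since $W\to+\infty$ at $\pm\infty$, it suffices to show that $W>0$.

On $[0,\infty)$, the function $Q'\mathrm{Ai}-Q\mathrm{Ai}'$ increases to $0$. So $Q/\mathrm{Ai}$ decreases to $1$, and $6Q(0)^2\ge6\mathrm{Ai}(0)^2>\frac34$. This gives $W>0$ on $[-\frac34,\infty)$.

For $t<-\frac34$, write $W=|t|(3v^2-1)$ with $v=Q/\sqrt{-t/2}$. If $W\le0$ somewhere, then $v$ has an interior minimum with $v^2\le\frac13$. At that point $|t|(v^2-1)=Q''/Q\ge-1/(4t^2)$. Hence $v^2\ge\frac{11}{27}$, a contradiction. ∎

**Lemma 2.5.** *If $u''-Vu=g$ on $[-b,b]$ and $V\ge\tau^2>0$, then*

$$|u(0)|\le\tau^{-2}\|g\|_\infty+\|u\|_\infty/\cosh(\tau b).$$

*Proof.* By the maximum principle, $\pm u(z)\le\tau^{-2}\|g\|_\infty+\|u\|_\infty\cosh(\tau z)/\cosh(\tau b)$. ∎

Finally, we recall the Euler–Maclaurin formula. For $\vartheta\in\{\frac12,1\}$, $p\geq1$, and $g$ smooth and rapidly decreasing on $[0,\infty)$,

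$${\sum_{\nu\in\vartheta+\mathbb Z,\ \nu\ge0}}^{\!\!\prime}\ g(\nu)=\int_0^\infty g+\sum_{n<p,\ n\text{ odd}}\frac{\zeta(-n,\vartheta)}{n!}g^{(n)}(0)+\mathcal O\Big(\int_0^\infty|g^{(p)}|\Big).\tag{2.6}$$

Here $\zeta(\cdot,\vartheta)$ is the Hurwitz function, and the prime gives weight $\frac12$ to $\nu=0$. Put $\vartheta_d=1$ for even $d$ and $\vartheta_d=\frac12$ for odd $d$. The polynomial $m$ vanishes on $(\vartheta_d+\mathbb Z)\cap[0,\nu_0)$. So $\sum_\ell m_\ell u(\nu_\ell)$ is the left side of (2.6) with $g=mu$ and $\vartheta=\vartheta_d$.

Finite parts at the endpoint $0$ are defined as before: we cut the integral at distance $\varepsilon$ from $0$ and keep the coefficient of $\varepsilon^0(\log\varepsilon)^0$. For a formal series $g$ in powers of $\nu$ and $\log\nu$, let

$$\begin{aligned}\Sigma_X[g]&=\operatorname{fp}\!\int_0^Xg-\sum_{n\text{ odd}}\frac{\zeta(-n,\frac12)}{n!}g^{(n)}(X)\\&=\operatorname{fp}\!\int_0^Xg-\frac{g'(X)}{24}+\frac{7g'''(X)}{5760}-\cdots.\end{aligned}\tag{2.7}$$

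By (2.5) and the Euler–Maclaurin formula, there is a unique constant $\mathcal G_d$ such that

$$\sum_{\nu_\ell<X}m_\ell\lambda(\nu_\ell)\sim\mathcal G_d+\Sigma_X[m\hat\lambda]\qquad\text{as }X\to+\infty,\quad X\in\tfrac{d+1}2+\mathbb Z.\tag{2.8}$$

## 3. Proof of Theorem 1.1: the general case

Throughout this section,

$$x=\frac\nu R,\qquad h=\Big(\frac2R\Big)^{2/3},\qquad t=(\nu-R)\sqrt h,\qquad\text{so that}\quad x=1+\frac{th}2.$$

We begin with rough bounds for solutions of (2.3).

**Lemma 3.1.** *Let $\nu>0$, and let $\varphi:(0,\infty)\to(0,\frac\pi2)$ solve (2.3). There are absolute constants $C,R_0$ such that, for $R\ge R_0$,*

$$\sin^2\varphi(R)\ge\min\{\tfrac34,\,1-x-Ch\},\tag{3.1}$$

$$\varphi(R)^2\le(1-x)_++Ch\qquad\text{if }|x-1|\le R^{-1/3}.\tag{3.2}$$

*Proof.* Let $\tau=R^{2/3}$ and $g(z)=\varphi(Re^z)$. Then

$$\frac{g''}g=\frac{\sin2g}{2g}\Big(\frac{\nu^2}{\cos^4g}-R^2e^{2z}\Big).$$

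For (3.1) we may assume $x\le1$. Let $z$ minimize $g(z)/\cos(\tau z)$ on $|z|<\pi/(2\tau)$. Then $g(0)\ge g(z)$ and $g''(z)/g(z)\ge-\tau^2$. If $g(z)\ge\frac\pi3$, we are done. Otherwise $\sin(2g)/(2g)\ge\frac13$ at $z$, so

$$\nu^2/\cos^4g(z)\ge R^2e^{2z}-3\tau^2\ge R^2(1-Ch).$$

This gives (3.1).

For (3.2), let $z$ maximize $g(z)/\cosh(\tau z)$ on $\mathbb R$. There $g''/g\le\tau^2$. Since $\sin(2g)\ge2g\cos^4g$, we get $\nu^2-R^2e^{2z}\cos^4g(z)\le\tau^2$. Thus $\cos^2g(z)\ge e^{-z}(x-Ch)$, and

$$\sin^2g(z)\le b:=(1-x)_++Ch+2|z|.$$

As $g^2\le\sin^2g+2\sin^4g$, it follows that $g(0)^2\le(b+2b^2)/\cosh^2(\tau z)$. Now use $(1-x)^2\le h$ and $|z|^k/\cosh^2(\tau z)\le Ch^k$ for $k=1,2$. ∎

The next lemma shows that these bounds apply to $L_\nu$. The identification of $\gamma$ is modelled on [15].

**Lemma 3.2.** *For $\nu\ge\frac12$, there is a solution $\varphi_\nu:(0,\infty)\to(0,\frac\pi2)$ of (2.3) such that*

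$$L_\nu(R)=-\int_0^Rr\log(R/r)\sin^2\varphi_\nu(r)\,dr\qquad\text{for all }R>0.\tag{3.3}$$

*Proof.* The function $\varphi_+=\arctan\sqrt{R/\nu}$ is a supersolution, because

$$\mathcal N(\varphi_+)-D^2\varphi_+=\sin\varphi_+\cos\varphi_+\big(\nu^2+2\nu R-\tfrac14\cos2\varphi_+\big)\ge0.$$

Let $R_1^2=\nu^2+2$. Put $\varphi_-=c\sin\log(R/R_1)$ on $[R_1,e^\pi R_1]$, and $\varphi_-=0$ elsewhere. For small $c>0$, this is a weak subsolution lying below $\varphi_+$. Apply the method of sub- and supersolutions on $[1/n,n]$ and let $n\to\infty$. We obtain a solution $\varphi$ on $(0,\infty)$ with $\varphi_-\le\varphi\le\varphi_+$. It is positive, since a zero would be a double zero and would force $\varphi\equiv0$.

As $R\to0$, both $\varphi$ and the solutions in Lemma 2.2 are $\mathcal O(R^{1/2})$. So each of these functions, and each difference of two of them, solves an equation of the form $D^2u=(\nu^2+\mathcal O(R))u$. Such an equation has a basis of solutions asymptotic to $R^{\pm\nu}$. Consequently $\varphi\sim c'R^\nu$ for some $c'>0$, and near $0$ it coincides with the solution in Lemma 2.2 for some $\gamma>0$.

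The exponentials of both sides of (2.4) are real analytic in $R>0$, so they agree for all $R$. In particular the determinant never vanishes. The norm of $K_\nu$ on $L^2(0,R)$ increases continuously from $0$ to $1$, so $\gamma\le1$.

Suppose that $\gamma<1$. The left side of (2.4) is then at most $\frac\gamma{1-\gamma}\int_0^RK_\nu(r,r)dr=\mathcal O(R)$ in absolute value. By (3.1), the right side is of order $R^2$. Hence $\gamma=1$. ∎

We now expand $L_\nu(R)$ below the transition region $\nu\approx R$.

**Lemma 3.3.** *There are functions $\rho_j$, analytic in $|x|<1$ with $\rho_j(0)=0$, for which the following holds. Let $N>0$ and $\delta\in(0,\frac13)$. For every sufficiently large $J$,*

$$L_\nu(R)=\lambda(\nu)-\frac{R^2}4+\nu R-\frac{\nu^2}2\log R+\sum_{j=0}^J\frac{\rho_j(x)}{R^{2j}}+\mathcal O(R^{-N})\tag{3.4}$$

*as $R\to+\infty$, uniformly for $\nu\in\{0\}\cup[\frac12,\infty)$ with $t\le-R^\delta$. The first two functions are*

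$$\rho_0(x)=-\frac18\log(1-x),\qquad\rho_1(x)=\frac{3x}{128(1-x)^3}.$$

*Near $x=1$ we have $\rho_j=(1-x)^{-3j}u_j+v_j\log(1-x)$, with $u_j,v_j$ analytic.*

*Proof.* The case $\nu=0$ is exact, so let $\nu\ge\frac12$. We first build an approximate solution of (2.3). Put

$$\sigma=R^{-2}(1-x)^{-3}=2|t|^{-3},\qquad\mathcal D=(1-x)D.$$

Then $\mathcal Dx=-x(1-x)$ and $\mathcal D\sigma=-(2+x)\sigma$. Given a function $\eta$, define $\psi\in(0,\frac\pi2)$ by

$$\cos^2\psi=w:=\frac{xe^\eta}{1-x+xe^\eta}.$$

Differentiating $\log\cot^2\psi=\eta+\log\frac x{1-x}$ twice gives

$$D^2\psi-\mathcal N(\psi)=R^2(1-x)\sin\psi\cos\psi\;\mathcal R[\eta],$$

where

$$\mathcal R[\eta]=(1-e^{-\eta})\big(1+x+(1-x)e^{-\eta}\big)-\frac\sigma2\Big[\mathcal D^2\eta+x(1-\mathcal D\eta)+\big(\tfrac12-w\big)(1-\mathcal D\eta)^2\Big].$$

The first product is $2\eta+\mathcal O(\eta^2)$. Hence $\mathcal R[\eta]=0$ has a unique formal solution $\eta=\sum_{j\ge1}\eta_j(x)\sigma^j$, and the $\eta_j$ are polynomials. One finds $\eta_1=\frac18$ and $\eta_2=\frac{26+11x}{128}$. Correspondingly,

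$$w=x+x(1-x)\sum_{j\ge1}p_j(x)\sigma^j,\qquad p_1=\frac18,\quad p_2=\frac{9(3+x)}{128},$$

with polynomials $p_j$. We truncate $\eta$ after $\sigma^{J+1}$. Then $\mathcal R[\eta]=\mathcal O(\sigma^{J+2})$ uniformly for $x\in[0,1]$.

The difference $u=\varphi_\nu-\psi$ satisfies $D^2u-Vu=\mathcal O(R^2\sigma^{J+2})$, where $V$ is the mean of $\mathcal N'$ between $\varphi_\nu$ and $\psi$. Fix $\nu$ and $R$ as in the statement, and let the radius $r$ vary over $|\log(r/R)|\le R^{-2/3+\delta/2}$.

On this interval, with $x=\nu/r$, we have $1-x\ge cR^{-2/3+\delta}$. By (3.1) and $\sin^2\psi=(1-x)(1+\mathcal O(\sigma))$, every $\xi$ between $\varphi_\nu$ and $\psi$ has $v:=\sin^2\xi\ge\frac34(1-x)$. Therefore

$$\frac{\mathcal N'(\xi)}{r^2}=x^2\frac{1+2v}{(1-v)^2}-1+2v\ge(1-x)\Big(3x^2-x+\frac12\Big)\ge\frac5{12}(1-x).$$

Thus $V\ge R^{4/3}$ for large $R$. Lemma 2.5 gives $u(R)=\mathcal O(R^{2/3-3\delta(J+2)})$, uniformly in $\nu$. By (3.3), $D^2L_\nu=-R^2+R^2\cos^2\varphi_\nu$. For large $J$ we conclude that

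$$D^2L_\nu=-R^2+\nu R+\sum_{j=0}^J\frac{x\,p_{j+1}(x)}{R^{2j}(1-x)^{3j+2}}+\mathcal O(R^{-N}).\tag{3.5}$$

Define

$$\rho_j(x)=x^{-2j}\int_0^x\log(x/y)\frac{y^{2j}p_{j+1}(y)}{(1-y)^{3j+2}}\,dy.$$

These functions have the stated properties, and $D^2(R^{-2j}\rho_j)$ is the $j$-th summand in (3.5). Let $E(R)$ be the difference between $L_\nu(R)$ and the explicit part of (3.4). The condition $t\le-R^\delta$ persists when $R$ increases at fixed $\nu$, so $D^2E(r)=\mathcal O(r^{-N})$ for all $r\ge R$. Also $E(r)\to0$ as $r\to+\infty$, by Lemma 2.3(i). Hence

$$E(R)=\int_R^\infty\log(r/R)\,D^2E(r)\,\frac{dr}r=\mathcal O(R^{-N}).\qquad∎$$

We turn to the transition region. Let $\mathcal A$ be the class of smooth functions on $\mathbb R$ whose derivatives of every order $\ge0$ grow at most polynomially at $-\infty$ and decay faster than any power at $+\infty$. It contains $Q$. It is stable under products, multiplication by polynomials, differentiation, and $g\mapsto\int_t^\infty g$.

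**Lemma 3.4.** *The functions $f_0,f_1,f_2$ are the first terms of a sequence $f_k\in\mathcal A$ with the following property. For every $n\geq0$ there is $\delta_n>0$ such that, as $R\to+\infty$,*

$$L_\nu(R)=\sum_{k=0}^nh^kf_k(t)+\mathcal O(h^{n+\frac12})\qquad\text{uniformly for }|t|\le R^{\delta_n}.\tag{3.6}$$

*Moreover, for all $\delta,N>0$, we have $L_\nu(R)=\mathcal O(\nu^{-N})$ uniformly for $t\ge R^\delta$.*

*Proof.* Let $\epsilon=(2/\nu)^{2/3}$ and $\Phi(s)=\epsilon^{-1/2}\varphi_\nu(\nu e^{-\epsilon s/2})$. Equation (2.3) becomes

$$\Phi''=\mathcal M(\Phi):=\frac{\sin(\sqrt\epsilon\,\Phi)}{\epsilon^{3/2}}\Big(\frac1{\cos^3(\sqrt\epsilon\,\Phi)}-e^{-\epsilon s}\cos(\sqrt\epsilon\,\Phi)\Big).\tag{3.7}$$

For small $\epsilon s$ and $\epsilon\Phi^2$ we have $\mathcal M(\Phi)=\Phi\sum_{k\ge0}\epsilon^kP_k(s,\Phi^2)$. Here $P_k$ is a homogeneous polynomial of degree $k+1$, and $P_0=s+2\Phi^2$. Formula (3.3) becomes

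$$L_\nu(\nu e^{-\epsilon s/2})=-\int_s^\infty(y-s)\,e^{-\epsilon y}\,\frac{\sin^2(\sqrt\epsilon\,\Phi(y))}\epsilon\,dy.\tag{3.8}$$

*Step 1: the right tail.* For $s\ge2$ and $\epsilon\le\frac12$, (3.7) gives $\Phi''\ge\epsilon^{-1}(1-e^{-\epsilon s})\Phi\ge\Phi$. Since $0<\Phi<2\epsilon^{-1/2}$, the maximum principle yields $\Phi(s)\le C\epsilon^{-1/2}e^{-s}$. So (3.8) is $\mathcal O(\epsilon^{-1}e^{-2s})$. If $t\ge R^\delta$, where we may take $\delta<\frac23$, then $s=2\epsilon^{-1}\log(\nu/R)\ge c\nu^\delta$. This proves the last assertion.

*Step 2: the leading order.* By Lemma 3.1,

$$\big|\Phi(s)^2-(-s/2)_+\big|\le C\qquad\text{for }|s|\le\epsilon^{-1/2}.\tag{3.9}$$

Thus $\Phi$ and $\Phi''$ stay locally bounded as $\epsilon\to0$. Every subsequential limit is a nonnegative solution of $y''=sy+2y^3$ which satisfies (3.9) on $\mathbb R$. It is bounded and convex on $[0,\infty)$, so by the equation it tends to $0$ at $+\infty$. By Lemma 2.4, $\Phi\to Q$ locally uniformly.

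*Step 3: the corrections.* Substitute $\sum_k\epsilon^kQ_k$, with $Q_0=Q$, into (3.7). This gives equations

$$-Q_k''+WQ_k=H_k,\qquad k\ge1.$$

Here $H_k$ is a polynomial in $s,Q_0,\dots,Q_{k-1}$, and each of its monomials contains some $Q_i$. If $\tau^2=\inf W$, the Green function of $-\partial_s^2+W$ lies between $0$ and $e^{-\tau|s-s'|}/(2\tau)$. So for $H_k\in\mathcal A$ it produces a solution $Q_k$ of polynomial growth at $-\infty$ and rapid decay at $+\infty$. The equation gives the same bounds for all derivatives. By induction, $Q_k\in\mathcal A$ for all $k$.

Let $\Psi=\sum_{k\le n+1}\epsilon^kQ_k$. If $\kappa>0$ is small enough in terms of $n$, then for $|s|\le2\epsilon^{-\kappa}$ we have

$$\Psi=Q+\mathcal O(\epsilon^{1/2}),\qquad\Psi''-\mathcal M(\Psi)=\mathcal O(\epsilon^{n+3/2}).$$

On this interval, $\mathcal M'(\xi)=s+6\xi^2+o(1)$ for $\xi$ between $\Phi$ and $\Psi$. By (3.9), this is at least $1$ when $|s|\ge s_0$, for some fixed $s_0$. On $[-s_0,s_0]$ it converges uniformly to $W$, by Step 2. It is therefore bounded below by a positive constant. Lemma 2.5 gives

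$$\Phi=\Psi+\mathcal O(\epsilon^{n+3/2})\qquad\text{for }|s|\le\epsilon^{-\kappa}.$$

*Step 4: integration.* Insert this into (3.8), and use Step 1 for $y>\epsilon^{-\kappa}$. After decreasing $\kappa$, we find that for $|s|\le\epsilon^{-\kappa}$ the expression (3.8) equals

$$\sum_{k\le n}\epsilon^k\tilde f_k(s)+\mathcal O(\epsilon^{n+1/2}),\qquad\tilde f_k\in\mathcal A,\quad\tilde f_0=\log F.$$

Finally, $\epsilon=hx^{-2/3}$ and $s=2h^{-1}x^{2/3}\log x$, with $x=1+th/2$. Taylor's formula in $h$ produces coefficients $f_k\in\mathcal A$, and a remainder bounded by $Ch^{n+1}$ times a power of $1+|t|$. This proves (3.6).

For fixed $t$, let $R\to+\infty$ through values for which $\nu$ is an integer. Lemma 2.3(ii) then shows that $f_1,f_2$ are given by (1.4). ∎

The ranges of (3.4) and (3.6) overlap, and this determines the behavior of $f_k$ at $-\infty$. In the explicit part of (3.4), replace $\lambda$ by (2.5) truncated at $j=J$. The result is

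$$\hat L^J=R^2\omega(x)-\frac{\log\nu}{12}+\zeta'(-1)-\frac{\log(1-x)}8+\sum_{j=1}^J\frac1{R^{2j}}\Big(\rho_j(x)+\frac{B_{2j+2}}{4j(j+1)x^{2j}}\Big),\tag{3.10}$$

where

$$\omega(x)=-\frac14+x-\frac34x^2+\frac{x^2}2\log x.$$

Note that $\omega'''=1/x$ and that $\omega$ has a triple zero at $x=1$.

**Lemma 3.5.** *There are constants $\alpha_{j,k}$, growing at most geometrically in $k$ for each $j$, such that for $t<0$ and small $|th|$,*

$$\hat L^J=\sum_{k\ge0}h^kA_k^J(t),\qquad A_k^J(t)=\sum_{j=-1}^J\alpha_{j,k}t^{k-3j}-\frac{\mathbf 1_{k=0}}8\log|t|.\tag{3.11}$$

*For all $k$ and $J$, we have $f_k(t)=A_k^J(t)+\mathcal O(|t|^{k-3J-3})$ as $t\to-\infty$. These expansions may be differentiated.*

*Proof.* Substitute $x=1+th/2$ and $R^2=4h^{-3}$ in (3.10). Since $\frac1{12}\log R+\frac18\log h$ is constant, Lemma 3.3 gives

$$\hat L^J=\sum_{k\geq0}h^k\big(A_k^J(t)+\tilde A_k^J(t)\log|th|\big).$$

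The $\tilde A_k^J$ are polynomials coming from the functions $v_j$ with $j\ge1$. The contribution of $v_j$ is a multiple of $t^{k-3j}$, and is present only if $k\ge3j$.

Fix $n$ and a large number $p$. Let $t\to-\infty$, and take $h=u|t|^{-p}$ with $u\in[1,2]$. Then $R^{1/(2p)}\le|t|\le R^{\delta_n}$, so (3.4) and (3.6) both apply. For large $J$,

$$\sum_{k=0}^nh^k\big(f_k(t)-A_k^J(t)-\tilde A_k^J(t)\log|th|\big)=\mathcal O(h^{n+1/2}),$$

uniformly in $u$.

The functions $u^k$ and $u^k\log u$, $0\le k\le n$, are linearly independent on $[1,2]$. So each of their coefficients obeys the same bound. The coefficient of $u^n\log u$ shows that $\tilde A_n^J(t)\to0$, so this polynomial is zero. The coefficient of $u^n$ then gives $f_n-A_n^J=\mathcal O(|t|^{-p/2})$.

As $n$ and $p$ are arbitrary, both expansions follow. They may be differentiated because all derivatives of $f_k$ are polynomially bounded. ∎

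We can now evaluate (2.1). Fix a smooth function $\chi$ which equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. Write $\log\mathcal P_R=S_1+S_2$, where

$$S_1=\sum_\ell m_\ell\,\chi(\nu_\ell/R)L_{\nu_\ell}(R),\qquad S_2=\sum_\ell m_\ell\big(1-\chi(\nu_\ell/R)\big)L_{\nu_\ell}(R).$$

In the next two lemmas, $N\ge1$ is an arbitrary integer and $J$ is sufficiently large. Infinite series are truncated sufficiently late.

**Lemma 3.6.** *Let $z_n=\sum_i\mu_i\zeta(-n-i,\vartheta_d)$ if $n+d$ is odd, and $z_n=0$ otherwise. Then*

$$S_1=\mathcal G_d+\mathcal E+\operatorname{fp}\!\int_0^R\chi(x)\,m\,\hat L^J\,d\nu+\mathcal O(R^{-N}),$$

*where*

$$\mathcal E=-\frac{z_0}4R^2+z_1R-\frac{z_2}2\log R+\sum_{j\ge0,\ n\ge1}\frac{z_n\,\rho_j^{(n)}(0)}{n!\,R^{2j+n}}.\tag{3.12}$$

*Proof.* Use (3.4) with error $\mathcal O(R^{-N-d})$, and write its explicit part as $\lambda(\nu)+U(\nu)$. Apply (2.6) to $g=\chi(x)mU$. The remainder is $\mathcal O(R^{d+1-p}\log R)$. By the parity of $m$, the endpoint terms amount to replacing $\nu^n$ by $z_n$ in the Taylor series of $U$. This gives $\mathcal E$.

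For the sum involving $\lambda$, choose $X\in\frac{d+1}2+\mathbb Z$ with $|X-R/4|\le1$. For $\nu_\ell<X$, use (2.8). For $\nu_\ell>X$, use (2.5), and then (2.6) with $\vartheta=\frac12$ and the origin moved to $X$. The derivatives at $X$ cancel, leaving $\mathcal G_d+\operatorname{fp}\int_0^R\chi(x)m\hat\lambda\,d\nu$. ∎

At the endpoint $\nu=R$, finite parts are always taken in the variable $t$. That is, we cut the integral at $\nu=R-\varepsilon h^{-1/2}$.

**Lemma 3.7.** *We have*

$$S_2=\mathcal T+\operatorname{fp}\!\int_0^R(1-\chi(x))\,m\,\hat L^J\,d\nu+\mathcal O(R^{-N}),$$

*where*

$$\mathcal T=\sum_{k\ge0}h^{k-\frac12}\operatorname{fp}\!\int_{\mathbb R}m\big(R+th^{-1/2}\big)f_k(t)\,dt.\tag{3.13}$$

*Proof.* Let $n=3(N+d+2)$ and $M=R^\delta$. We choose $\delta>0$ small in terms of $n$, and then $J$ large in terms of $n$ and $\delta$. Define

$$\tilde L=\chi(2+t/M)\,\hat L^J+\big(1-\chi(2+t/M)\big)\sum_{k\le n}h^kf_k(t).$$

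By Lemmas 3.3 and 3.4, $L_\nu(R)-\tilde L=\mathcal O(\nu^{-N-d})$ for $\nu\ge R/3$.

Let $i\le n$. For $\nu\ge R/3$ and $t\le-M$, we have $\partial_\nu^i\hat L^J=\mathcal O(R^2(R-\nu)^{-i})$. For $t\ge-2M$ and small $\delta$, we have $\partial_\nu^if_k(t)=\mathcal O(R^{1-i/3})$. Hence $\partial_\nu^i\tilde L=\mathcal O(R^{2-i/3})$ on $[R/3,2R]$. For $\nu\ge2R$, these derivatives decay faster than any power of $\nu$.

So (2.6), with $p=n$, replaces the sum of $(1-\chi(x))m\tilde L$ by its integral. There are no endpoint terms, and the error is $\mathcal O(R^{d+1-n/3})$.

On $-2M\le t\le-M$, the two expansions agree up to $\mathcal O(R^{-N-d})$. Splitting the integral at $t=-M$ therefore gives

$$\begin{aligned}S_2={}&\operatorname{fp}\!\int_0^R(1-\chi(x))m\hat L^Jd\nu-h^{-\frac12}\operatorname{fp}\!\int_{-M}^0m\hat L^Jdt\\&+\sum_{k\le n}h^{k-\frac12}\int_{-M}^\infty mf_k\,dt+\mathcal O(R^{-N}).\end{aligned}\tag{3.14}$$

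Here $m$ is a polynomial in $t$ with coefficients $\mathcal O(R^{d-2})$. The finite parts of $\int_{-\infty}^0t^idt$ and $\int_{-\infty}^0t^i\log|t|\,dt$ vanish. So for $k\le n$ and large $J$, Lemma 3.5 gives

$$\int_{-M}^\infty mf_k\,dt=\operatorname{fp}\!\int_{\mathbb R}mf_k\,dt+\operatorname{fp}\!\int_{-M}^0mA_k^J\,dt+\mathcal O(R^{-N-1}).$$

Insert this and (3.11) into (3.14). For $k\le n$, the terms depending on $M$ cancel exactly. The terms of (3.11) with $k>n$ contribute $\mathcal O(R^dM^{d+3}(hM)^{n+1})$, which is $\mathcal O(R^{-N})$ for small $\delta$. ∎

*Proof of Theorem 1.1.* Adding Lemmas 3.6 and 3.7, we obtain

$$\log\mathcal P_R\sim\mathcal G_d+\mathcal E+\mathcal B+\mathcal T,\qquad\mathcal B:=\operatorname{fp}\!\int_0^Rm\,\hat L^\infty\,d\nu,\tag{3.15}$$

where $\mathcal B$ is computed term by term from (3.10).

The product of $\mu_i\nu^i$ with the terms of order $R^{-2j}$ in (3.10), $j\geq-1$, contributes $(c+c'\log R)R^{i+1-2j}$ to $\mathcal B$, for some constants $c,c'$. Recall that $i\equiv d\pmod 2$, and that $z_n=0$ unless $n+d$ is odd. Hence $\mathcal E+\mathcal B$ has the form of the first sum in (1.5).

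In $\mathcal T$ we have $m=\sum_i\mu_iR^i(1+th/2)^i$ and $R^{-2}=h^3/4$. So $\mathcal T$ is a series in the powers $R^{d-2}h^{k-1/2}$, which is the second sum in (1.5). This proves (1.5).

It remains to compute the first coefficients. Three integrations by parts give

$$\int_0^1x^i\omega(x)\,dx=-\frac1{(i+1)(i+2)(i+3)^2}.$$

With (2.2), the case $i=d-2$ gives $C_1$. For $d\ge4$, the case $i=d-4$ gives

$$\frac2{(d-1)!}\,\frac{d-4}{24(d-1)}\,R^{d-1},\tag{3.16}$$

and $\mathcal E=\mathcal O(R^{d-3})$. For $d=2$ and $d=3$, the same term (3.16) comes from $\mathcal E$ instead, since $z_1=-\frac16$ and $z_0=\frac1{12}$ respectively. The only other contribution of this order is

$$\mu_{d-2}R^{d-1}\int_0^1x^{d-2}\Big(\zeta'(-1)-\frac{\log(Rx)}{12}-\frac{\log(1-x)}8\Big)dx.$$

Its sum with (3.16) is $C_2R^{d-1}\log R+C_3R^{d-1}$. Finally,

$$\mathcal T=\mu_{d-2}R^{d-2}\Big(h^{-\frac12}I_0+h^{\frac12}\operatorname{fp}\!\int_{\mathbb R}\big(f_1+\tfrac{d-2}2tf_0\big)dt\Big)+\mathcal O(R^{d-3}).$$

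By (1.4), $f_1=-\frac{t^2}{60}f_0'-\frac1{10}(f_0''+(f_0')^2)$. By Lemma 3.5, the expansions of $t^2f_0$ and $f_0'$ at $-\infty$ have no constant term. Integration by parts thus gives $\operatorname{fp}\int_{\mathbb R} f_1=\frac{I_1}{30}-\frac{I_2}{10}$. This yields $C_4$ and $C_5$. ∎

## 4. Proof of Theorem 1.3: the case of even $d$

We first rewrite $\mathcal G_d$ for arbitrary $d\ge2$. Let $\tilde m_\ell=\tilde m(\ell+\frac d2)$ be the multiplicities in dimension $d+2$. The operator $-\Delta_{S^{d+1}}+\frac{d^2}4$ has eigenvalues $(\ell+\frac d2)^2$ with multiplicities $\tilde m_\ell$. Hence

$$\frac12\log\det\Big(-\Delta_{S^{d+1}}+\frac{d^2}4\Big)=-Z'(0),\qquad Z(s):=\sum_{\ell\ge0}\tilde m_\ell\big(\ell+\tfrac d2\big)^{-s}.$$

The generating functions give $m_\ell=\tilde m_\ell-2\tilde m_{\ell-1}+\tilde m_{\ell-2}$, with $\tilde m_{-1}=\tilde m_{-2}=0$. The functional equation of $G$ gives $\lambda(\nu+1)-2\lambda(\nu)+\lambda(\nu-1)=\log\nu$. Summing by parts twice, we obtain, for large $X\in\frac{d+1}2+\mathbb Z$,

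$$\sum_{\nu_\ell<X}m_\ell\lambda(\nu_\ell)=\sum_{\ell+d/2<X}\tilde m_\ell\log\big(\ell+\tfrac d2\big)+Y(X),$$

where

$$Y(X)=\tilde m(X+\tfrac12)\lambda(X-\tfrac12)-\tilde m(X-\tfrac12)\lambda(X+\tfrac12).$$

Differentiate the Euler–Maclaurin expansion of the partial sums of $Z(s)$ at $s=0$. This shows that the sum on the right has the expansion $-Z'(0)+\Sigma_X[\tilde m\log\nu]$. Comparing with (2.8), we get

$$\mathcal G_d=-Z'(0)+\operatorname{ct}\big(\Sigma_X[\tilde m\log\nu]+Y(X)-\Sigma_X[m\hat\lambda]\big),\tag{4.1}$$

where $\operatorname{ct}$ is the coefficient of $X^0(\log X)^0$ in the large $X$ expansion.

Now let $d$ be even. Call a series in $X^n$ and $X^n\log X$ even or odd if all its exponents $n$ are. Differentiation and $\operatorname{fp}\int_0^X$ exchange these two classes. Since $m$, $\tilde m$ and $\hat\lambda$ are even, both $\Sigma_X$ terms in (4.1) are odd. By Taylor's formula, $Y$ involves only the products $\tilde m^{(i)}\hat\lambda^{(j)}$ with $i+j$ odd, so it is odd too. Therefore $\mathcal G_d=-Z'(0)$.

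For even $d$, none of the exponents $d+1-2j$ and $d-\frac{5+2k}3$ vanishes. So $\mathcal G_d$ is the entire term of order $1$ in (1.5), and there is no term of order $\log R$.

For $d=2$ we have $\tilde m(\nu)=\nu^2$, so $\mathcal G_2=-\zeta'(-2)=\zeta(3)/(4\pi^2)$. The term $j=1$ of (3.10) has no residue at $x=0$ or at $x=1$. Hence no term $R^{-1}\log R$ occurs, and the error is $\mathcal O(R^{-1})$. ∎

## 5. Proof of Theorem 1.4: the case $d=3$

Here $m(\nu)=2\nu$. The positive powers of $R$ are given by Theorem 1.1. We compute the terms of order $\log R$ and $1$ in each of the four parts of (3.15).

In $\mathcal E$ we have $z_2=2\zeta(-3,\frac12)=-\frac7{480}$, which gives

$$\frac7{960}\log R.\tag{5.1}$$

In $\mathcal B$ only the term $j=1$ of (3.10) contributes. The integral is cut at $x=\varepsilon/R$ and at $1-x=\varepsilon h/2$, so it equals

$$\operatorname{fp}\!\int_0^1\Big(\frac{3x^2}{64(1-x)^3}-\frac1{120x}\Big)dx=\frac3{64}\Big(\frac32-\log\frac h2\Big)-\frac{\log R}{120}.$$

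Since $h/2=2^{-1/3}R^{-2/3}$, this is

$$\frac{11}{480}\log R+\frac9{128}+\frac{\log2}{64}.\tag{5.2}$$

In $\mathcal T$ we have $h^{-1/2}m=4h^{-2}(1+th/2)$, so the term of order $1$ is $I_3$.

For $\mathcal G_3$ we use (4.1) with $\tilde m(\nu)=\frac{\nu^3}3-\frac\nu{12}$. From $Z(s)=\frac13\zeta(s-3,\frac12)-\frac1{12}\zeta(s-1,\frac12)$ and $\zeta(s,\frac12)=(2^s-1)\zeta(s)$, we get

$$-Z'(0)=\frac{7\zeta'(-3)-\zeta'(-1)}{24}-\frac{11\log2}{2880}.$$

By (2.7),

$$\operatorname{ct}\Sigma_X[\tilde m\log\nu]=\frac1{288}+\frac{77}{17280},\qquad\operatorname{ct}\Sigma_X[m\hat\lambda]=\frac1{144}-\frac{\zeta'(-1)}{12}+\frac7{2880}.$$

Moreover,

$$Y(X)=\frac{X^2}2\Big(\lambda(X+\tfrac12)+\lambda(X-\tfrac12)\Big)-\Big(\frac{X^3}3+\frac X6\Big)\log\frac{\Gamma(X+\frac12)}{\sqrt{2\pi}}.$$

By (2.5) and Stirling's series, $\operatorname{ct}Y=\frac7{1920}-\frac7{8640}+\frac1{144}$. Therefore

$$\mathcal G_3=\frac{7\zeta'(-3)+\zeta'(-1)}{24}-\frac{11\log2}{2880}+\frac1{120}.\tag{5.3}$$

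The sum of (5.1), (5.2), (5.3) and $I_3$ is $\frac{29}{960}\log R+C_6$. By (1.5), the remainder is $\mathcal O(R^{-2/3})$. ∎

## References

[1] J. Baik, R. Buckingham and J. DiFranco, Asymptotics of Tracy–Widom distributions and the total integral of a Painlevé II function, *Comm. Math. Phys.* 280 (2008).

[2] J. Baik and R. Jenkins, Limiting distribution of maximal crossing and nesting of Poissonized random matchings, *Ann. Probab.* 41 (2013).

[3] F. Bornemann, Asymptotic expansions relating to the distribution of the length of longest increasing subsequences, *Forum Math. Sigma* 12 (2024), arXiv:2301.02022.

[4] A. Borodin and P. J. Forrester, Increasing subsequences and the hard-to-soft edge transition in matrix ensembles, *J. Phys. A* 36 (2003).

[5] C. Charlier, Large gap asymptotics on annuli in the random normal matrix model, *Math. Ann.* 388 (2024), arXiv:2110.06908.

[6] P. Deift, A. Its and X. Zhou, A Riemann–Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, *Ann. of Math.* 146 (1997).

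[7] P. Deift, I. Krasovsky and J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, *Int. Math. Res. Not.* (2011).

[8] G. Del Vecchio Del Vecchio, P. Le Doussal and G. Schehr, A transition in the hole probability at finite temperature for free fermions in $d$ dimensions, arXiv:2605.05431.

[9] F. J. Dyson, Fredholm determinants and inverse scattering problems, *Comm. Math. Phys.* 47 (1976).

[10] T. Ehrhardt, Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel, *Comm. Math. Phys.* 262 (2006).

[11] T. Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, *Adv. Math.* 225 (2010).

[12] C. Gallo and D. Pelinovsky, On the Thomas–Fermi ground state in a harmonic potential, *Asymptot. Anal.* 73 (2011).

[13] Y. Y. Goldschmidt, $1/N$ expansion in two-dimensional lattice gauge theory, *J. Math. Phys.* 21 (1980).

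[14] G. Gouraud, P. Le Doussal and G. Schehr, Hole probability for noninteracting fermions in a $d$-dimensional trap, *EPL* 137 (2022), arXiv:2104.08574.

[15] S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation, *Arch. Rational Mech. Anal.* 73 (1980).

[16] I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle, *Int. Math. Res. Not.* (2004).

[17] A. Scardicchio, C. E. Zachary and S. Torquato, Statistical properties of determinantal point processes in high-dimensional Euclidean spaces, *Phys. Rev. E* 79 (2009).

[18] C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994).

[19] S. Torquato, A. Scardicchio and C. E. Zachary, Point processes in arbitrary dimension from fermionic gases, random matrix theory, and number theory, *J. Stat. Mech.* (2008), P11019.

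[20] C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, *Comm. Math. Phys.* 161 (1994).

[21] H. Widom, The asymptotics of a continuous analogue of orthogonal polynomials, *J. Approx. Theory* 77 (1994).
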